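\documentclass[a4paper,UKenglish,cleveref,numberwithinsect]{lipics-v2021}
\usepackage{amsmath,amssymb}
\hideLIPIcs
\nolinenumbers

\newcommand{\po}{\preccurlyeq_{\mathsf P}}
\newcommand{\bo}{\preccurlyeq_{\mathsf B}}
\newcommand{\eo}{\sqsubseteq}
\newcommand{\pd}{\mathord{\downarrow_{\mathsf P}}}
\newcommand{\bd}{\mathord{\downarrow_{\mathsf B}}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\pr}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\TL}{T_{\mathsf L}}
\newcommand{\TR}{T_{\mathsf R}}
\newcommand{\lft}{\mathsf{left}}
\newcommand{\rgt}{\mathsf{right}}
\newcommand{\sig}{\mathsf{sig}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\tgt}{\mathsf{tgt}}
\newcommand{\sIn}{\mathsf{in}}
\newcommand{\sOut}{\mathsf{out}}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\coNEXP}{\mathsf{coNEXP}}

\title{Optimal Automata for Priority Downward Closures}
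\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Formal languages and automata theory}
\keywords{downward closure, priority order, context-free grammar, state complexity}

\begin{document}
\maketitle

\begin{abstract}
The priority downward closure of a language describes what can remain of its words when letters are dropped in favour of later letters of at least the same priority. Anand and Zetzsche showed that for a context-free grammar, this closure and the related block downward closure have nondeterministic automata of doubly exponential size. They asked whether a single exponential suffices.

We show that it does not, and we determine the state complexity of both closures. For grammars of size $n$ with priorities $0,\ldots,d$, it is $2^{\Theta(2^dn)}$ for nondeterministic automata. Determinism does not cost a third exponential: for deterministic automata it is $2^{2^{\Theta(n)}}$, just as for subwords. Moreover, inclusion and equivalence of these closures are $\coNEXP$-complete.
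\end{abstract}

\section{Introduction}\label{sec:intro}

The subword downward closure of a language consists of all words obtained from its members by deleting letters. It is always regular~\cite{Haines}, so it can serve as a finite-state substitute for an infinite-state system whose output may be lost. The cost of this substitution is the size of the automaton. For context-free grammars, the closure is computable~\cite{vanLeeuwen,Courcelle} and its cost is known: a grammar of size $n$ needs $2^{\Theta(n)}$ nondeterministic and $2^{2^{\Theta(n)}}$ deterministic states in the worst case~\cite{GHK,BLS}, and comparing two closures is $\coNEXP$-complete~\cite{Zetzsche16}. Recent work has extended such quantitative results to multiple context-free and indexed grammars~\cite{MCFG,Indexed}.

\subparagraph{Priorities} A channel with congestion control does not lose messages arbitrarily. In the model of Haase, Schmitz and Schnoebelen~\cite{HSS}, a message can only be superseded by a later one of at least the same priority. This gives the \emph{priority order} on words. Anand and Zetzsche~\cite{AZ} were the first to compute downward closures for this order, and they introduced a symmetric relative, the \emph{block order}. Computability of priority downward closures was later extended to amalgamation systems, which include vector addition systems~\cite{ASSZ}.

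For context-free grammars, the main theorem of~\cite{AZ} provides doubly exponential nondeterministic automata for both closures. In its analysis, the exponent gains a factor of at least $n$ with each priority, and determinising the result gives a triply exponential bound. The only lower bounds known were those for subwords, and \cite{AZ} leaves open whether a singly exponential construction exists. To our knowledge, this gap has not been narrowed since.

\subparagraph{Contribution} We close the gap. Consider grammars of size $n$ with priorities in $[0,d]$. The following results hold for both orders.
\begin{enumerate}
\item The closure has a nondeterministic automaton with $2^{O(2^dn)}$ states (\cref{thm:nfa}). Thus for every fixed $d$, the bound is $2^{O(n)}$, as for subwords.
\item This is optimal in both parameters (\cref{thm:lower}). Taking $d$ proportional to $n$ gives a lower bound of $2^{2^{\Omega(n)}}$, which answers the question of~\cite{AZ} negatively.
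\item The closure has a \emph{deterministic} automaton with $2^{2^{O(n)}}$ states, whatever the number of priorities (\cref{thm:dfa}). This saves an exponential and is again optimal.
\item Inclusion and equivalence of the closures are $\coNEXP$-complete (\cref{thm:inclusion}).
\end{enumerate}

\subparagraph{Key technical ingredients} We first reduce both orders to a simpler one, the \emph{echo order}. We then cover the branches of derivation trees by \emph{schemes}. Within a scheme, what is generated to the left of a branch can be chosen independently of what is generated to its right. As in~\cite{AZ}, we group pumping derivations by the highest priority on each side, and we separate their ends from their repeatable middle. Unlike~\cite{AZ}, we never build new grammars for the ends. We recurse twice on a subgraph of one fixed graph, so each priority only doubles the exponent.

For deterministic automata, we show that the left quotients of the upward closure of a word form a chain. The grammar acts on this chain by monotone maps, and a repeatable middle part has at most two possible outcomes. As a result, the doubly exponentially many schemes visit only exponentially many points of the chain.

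\subparagraph{Outline of the paper} After the definitions in \cref{sec:prelim}, we study the echo order in \cref{sec:echo}. Nondeterministic automata are constructed in \cref{sec:linear,sec:cfl} and deterministic ones in \cref{sec:dfa}, which also treats inclusion. \Cref{sec:lower} contains the lower bounds.

\section{Preliminaries}\label{sec:prelim}

We write $[i,j]$ for $\{i,\ldots,j\}$. A \emph{priority alphabet} is a finite set $\Sigma$ in which each letter $a$ has a priority $\pr a\in[0,d]$. The priority $\pr w$ of a word is the highest priority of its letters, with $\pr\eps=-1$. The sets $\Sigma_{=r}$ and $\Sigma_{\le r}$ contain the letters of priority exactly $r$ and at most $r$, respectively. The reversal of $w$ is $w^\rev$. For $J,K\subseteq\Sigma^*$, we set $J^{-1}K=\{w\mid \exists v\in J\colon vw\in K\}$.

\subparagraph{Automata and grammars} NFAs may have $\eps$-transitions, and DFA stands for deterministic finite automaton. The \emph{size} of a context-free grammar is the sum of $1+|w|$ over its productions $X\to w$. We write $L(X)$ for the language of a non-terminal $X$. A grammar is in \emph{normal form} if every $L(X)$ is non-empty and all productions have the form $X\to YZ$, $X\to Y$, or $X\to a$. Up to the empty word, every non-empty grammar can be brought into normal form with linear blow-up: shorten the right-hand sides first, and then remove $\eps$-productions.

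For the upper bounds, we assume that the language is non-empty and that every letter occurs in the grammar. After renumbering the positive priorities, a grammar of size $n$ then has $|\Sigma|\le n$ and $d\le n$.

\subparagraph{Priority order} We have $u\po v$ if $u=\eps$, or if $u=a_1\cdots a_k$ and $v=v_1a_1\cdots v_ka_k$ with $a_i\in\Sigma$ and $\pr{v_i}\le\pr{a_i}$ for all $i$.

\subparagraph{Block order} Let $p=\pr{uv}$. If $p\le0$, then $u\bo v$ means that $u$ is a subword of $v$.\footnote{In~\cite{AZ}, the base case is phrased for words over any single priority $p$. For $p\ge1$, this would only add the pairs $\eps\bo v$ with $v\in\Sigma_{=p}^+$. They must be excluded for transitivity, since $1\bo01$ but $\eps\not\bo01$.} Otherwise, write $u=u_0x_0u_1\cdots x_{k-1}u_k$ and $v=v_0y_0v_1\cdots y_{l-1}v_l$, where the $x_i,y_i$ are the letters of priority $p$. Then $u\bo v$ if there is a strictly increasing $\phi\colon[0,k]\to[0,l]$ with $\phi(0)=0$ and $\phi(k)=l$ such that $u_i\bo v_{\phi(i)}$ for all $i$, and each $x_i$ occurs among $y_{\phi(i)},\ldots,y_{\phi(i+1)-1}$.

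\subparagraph{Downward closures} We set $L\pd=\{u\mid\exists v\in L\colon u\po v\}$ and $L\bd=\{u\mid\exists v\in L\colon u\bo v\}$.

\section{The Echo Order}\label{sec:echo}

For a letter $a$ of priority $r$ and a word $u=a_1\cdots a_k$, let
\[ a\up=\{a\}\cup a\,\Sigma_{\le r}^*\,a,\qquad u\up=(a_1\up)\cdots(a_k\up). \]
The \emph{echo order} is given by $u\eo v$ iff $v\in u\up$. We write $L\dn$ for the downward closure with respect to $\eo$. For example, if each digit is its own priority, then $020\eo02120$ but $020\not\eo0120$. The order is a variant of the gap embeddings of Sch\"utte and Simpson~\cite{SS}.

The definition shows that $\eo$ is a partial order that is invariant under reversal. It is also \emph{multiplicative}: $u\eo v$ and $u'\eo v'$ imply $uu'\eo vv'$. The empty word is comparable to no other word, so we can remove it from a language and restore it later at the cost of one state.

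The next lemma allows us to prove all upper bounds for the echo order alone. Its proof inserts marker letters and is given in \cref{app:echo}.

\begin{lemma}\label{lem:reduction}
Let $L$ be given by a grammar of size $n$ with priorities in $[0,d]$, and let $K$ be $L\pd$ or $L\bd$. In polynomial time, one can construct a grammar of size $O(n)$ for a language $L'$, over $O(n)$ letters with priorities in $[0,d]$, and a morphism $h$ such that $K=h^{-1}(L'\dn)$ and $\pr{h(a)}=\pr a$ for all $a\in\Sigma$.
\end{lemma}

Inverse morphisms do not increase the number of states of an NFA or a DFA.

\subparagraph{Pumping} The \emph{head} of a non-empty word $x$ is its shortest prefix of priority $\pr x$, and its \emph{tail} is the shortest such suffix. The following strengthens the pumping lemma of~\cite{AZ}.

\begin{lemma}\label{lem:pump}
If $x$ is a factor of $y$ with the same head and the same tail as $y$, then $x\eo y$. In particular, $x\eo xzx$ whenever $\pr z\le\pr x$.
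\end{lemma}
\begin{proof}
Let $y=y_1xy_2$ and let $x'a$ be the common head, so that $\pr y=\pr a$. The word $y_1x'a$ is a prefix of $y$ and hence begins with $x'a$. It therefore lies in $x'(a\up)$, which gives $x\eo y_1x$. Since $y_1x$ has the same tail as $y$, the mirrored argument gives $y_1x\eo y$.
\end{proof}

\subparagraph{Substitutions} We will treat non-terminals as letters. Although a non-terminal may derive words of several priorities, only the least of these matters. Call a substitution $\tau\colon\Gamma\to2^{\Sigma^+}$ between priority alphabets \emph{faithful} if for each $Y\in\Gamma$, the set $\tau(Y)$ is non-empty and $\pr Y=\min\{\pr w\mid w\in\tau(Y)\}$.

\begin{lemma}\label{lem:subst}
If $\tau$ is faithful and $\alpha\eo\beta$, then $\tau(\alpha)\subseteq\tau(\beta)\dn$.
\end{lemma}
\begin{proof}
By multiplicativity, it suffices to consider $\alpha=Y$ and $\beta=Y\gamma Y$ with $\pr\gamma\le\pr Y$. Let $w\in\tau(Y)$. There is a $z\in\tau(\gamma)$ with $\pr z=\pr\gamma\le\pr w$. Then $w\eo wzw\in\tau(\beta)$.
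\end{proof}

We say that a language $R$, or an NFA for $R$, \emph{approximates} $L$ if $L\subseteq R\subseteq L\dn$. This relation is transitive.

\begin{lemma}\label{lem:compose}
Let $\tau$ be faithful. Suppose $K\subseteq\Gamma^*$ is approximated by an NFA with $s$ states, and each $\tau(Y)$ by an NFA with at most $t$ states. Then $\tau(K)$ is approximated by an NFA with at most $s(1+|\Gamma|t)$ states.
\end{lemma}
\begin{proof}
Let $R$ and $\tau'(Y)$ be the languages of the given automata. In the automaton for $R$, route all $Y$-transitions with the same target through one copy of the automaton for $\tau'(Y)$. The result accepts $\tau'(R)\supseteq\tau(K)$. Multiplicativity and \cref{lem:subst} yield $\tau'(R)\subseteq\tau(R)\dn\subseteq\tau(K)\dn$.
\end{proof}

\subparagraph{Quotients} The last property we need says that $u\up$ is a Ferrers language in the sense of Kabil and Pouzet~\cite{KP}.

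\begin{lemma}\label{lem:chain}
For every word $u$, the set $Q_u=\{J^{-1}(u\up)\mid J\subseteq\Sigma^*\}$ is finite and totally ordered by inclusion. Its members are upward closed with respect to $\eo$.
\end{lemma}
\begin{proof}
Upward closedness follows from multiplicativity, and finiteness from the regularity of $u\up$. Every member of $Q_u$ is a union of quotients by single words. It thus suffices to show that $v_1w_1,v_2w_2\in u\up$ implies $v_1w_2\in u\up$ or $v_2w_1\in u\up$.

Let $u=a_1\cdots a_k$ and split both words into factors from $a_1\up,\ldots,a_k\up$. Suppose $b_j$ of these factors begin in $v_j$, and $c_j\le b_j$ of them end in $v_j$. If $b_1\le c_2$ and $b_2\le c_1$, then all four numbers agree. Both cuts then lie between the same two factors, and we are done.

Otherwise, we may assume $c_2<b_1$ by symmetry. Choose $i\in[c_2+1,b_1]$ with $\pr{a_i}$ maximal. Cutting $v_1$ at the first letter of the $i$-th factor and $w_2$ at the last letter of the $i$-th factor gives
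\[ v_1=v'a_iv'',\qquad w_2=w''a_iw' \]
with $v'\in(a_1\cdots a_{i-1})\up$ and $w'\in(a_{i+1}\cdots a_k)\up$. The letters of $v''$ and $w''$ come from factors with indices in $[c_2+1,b_1]$. Hence $a_iv''w''a_i\in a_i\up$, and so $v_1w_2\in u\up$.
\end{proof}

\section{Linear Languages}\label{sec:linear}

In this section, a grammar is \emph{linear} if its right-hand sides have length one or two and contain at most one non-terminal.

\begin{proposition}\label{prop:linear}
Given a linear grammar with $m$ productions and priorities in $[0,r]$, one can construct an NFA with $2^{O(2^rm)}$ states that approximates its language.
\end{proposition}

\subparagraph{Two-sided graphs} A \emph{two-sided graph} is a finite directed multigraph whose edges are \emph{left}, \emph{right}, or \emph{neutral}. Left and right edges are labelled by letters of a priority alphabet and inherit their priorities. An edge $e$ leads from $\src(e)$ to $\tgt(e)$. For a walk $\pi$, the word $\lambda(\pi)$ lists the labels of its left edges in order, and $\rho(\pi)$ lists the labels of its right edges in reverse order. Both maps extend to sets of walks. Let $W(E,p,q)$ be the set of walks from $p$ to $q$ that use only edges in $E$.

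\subparagraph{Schemes} An \emph{atom} is a non-empty set of walks with common endpoints. A \emph{scheme} is a sequence $A_1\cdots A_j$ of atoms with matching endpoints. It stands for the walks $\pi_1\cdots\pi_j$ with $\pi_i\in A_i$.

We define a set $\cS(E,p,q)$ of schemes by induction on $|E|$. It is empty if $W(E,p,q)$ is. Otherwise, we first delete from $E$ all edges that lie on no walk from $p$ to $q$. Then we apply the first of the following cases that fits.
\begin{enumerate}
\item[(1)] \emph{$E$ has no left edge or no right edge.} The only scheme is the single atom $W(E,p,q)$.
\item[(2)] \emph{Some edge $e$ lies on no cycle.} Let $E_1$ contain the edges on walks from $p$ to $\src(e)$, and $E_2$ those on walks from $\tgt(e)$ to $q$. Since $e$ is on no cycle, $E_1$, $\{e\}$, and $E_2$ are pairwise disjoint. We set
\[ \cS(E,p,q)=\cS(E\setminus\{e\},p,q)\ \cup\ \cS(E_1,p,\src(e))\,\{e\}\,\cS(E_2,\tgt(e),q). \]
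\item[(3)] \emph{Every edge lies on a cycle.} Then $E$ forms a strongly connected graph containing $p$ and $q$. Let $\TL$ be the set of left edges whose priority is highest among the left edges of $E$, and define $\TR$ likewise for right edges. Put $T=\TL\cup\TR$. For $e,f\in T$, the atom $M_{e,f}$ consists of the walks in $E$ that begin with $e$, end with $f$, and meet both $\TL$ and $\TR$. We set
\begin{align*}
\cS(E,p,q)={}&\cS(E\setminus\TL,p,q)\ \cup\ \cS(E\setminus\TR,p,q)\\
&\cup\bigcup_{e,f\in T}\cS(E\setminus T,p,\src(e))\,M_{e,f}\,\cS(E\setminus T,\tgt(f),q).
\end{align*}
\end{enumerate}

The schemes in $\cS(E,p,q)$ together stand for exactly the walks in $W(E,p,q)$. Indeed, in case~(2), a walk uses $e$ at most once. In case~(3), a walk that meets both $\TL$ and $\TR$ can be split at its first and its last edge from $T$.

The purpose of schemes is that their two sides are independent.

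\begin{lemma}\label{lem:mix}
If $\pi$ and $\pi'$ belong to the same scheme in $\cS(E,p,q)$, then there is a $\pi''\in W(E,p,q)$ with $\lambda(\pi)\eo\lambda(\pi'')$ and $\rho(\pi')\eo\rho(\pi'')$.
\end{lemma}
\begin{proof}
By multiplicativity, we can treat each atom separately. For the atoms of cases~(1) and~(2), one of the two given walks will do.

Let $\mu,\mu'\in M_{e,f}$. In the strongly connected graph that defines $M_{e,f}$, pick a walk $\beta$ from $\tgt(f)$ to $\src(e)$. Let $\mu_1=\mu'$ if $e$ is a left edge, and $\mu_1=\mu$ otherwise. Define $\mu_2$ in the same way using $f$. Consider
\[ \mu''=\mu_1\,\beta\,\mu\,\beta\,\mu'\,\beta\,\mu_2. \]
The word $\lambda(\mu)$ is a factor of $\lambda(\mu'')$, and both have the priority of the edges in $\TL$. If $e$ is a left edge, its label is the head of both words. Otherwise, $\mu''$ begins with $\mu$, so the heads agree again. The same reasoning with $f$ shows that the tails agree. Hence $\lambda(\mu)\eo\lambda(\mu'')$ by \cref{lem:pump}. Exchanging left and right gives $\rho(\mu')\eo\rho(\mu'')$.
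\end{proof}

\begin{lemma}\label{lem:count}
Let $|E|\le m$, and let all labels in $E$ have priority less than $r\ge0$. Then $\cS(E,p,q)$ contains at most $4^{2^rm}$ schemes, each with at most $3^m$ atoms.
\end{lemma}
\begin{proof}
We use induction on $m$. Case~(1) is clear. In the other cases, a scheme has at most $2\cdot3^{m-1}+1\le3^m$ atoms. Let $t=4^{2^r}\ge4$. In case~(2), there are at most $t^{m-1}+t^{|E_1|+|E_2|}\le t^m$ schemes. In case~(3), we have $r\ge1$ and $k=|T|\ge2$, and all labels in $E\setminus T$ have priority less than $r-1$. The number of schemes is thus at most
\[ 2t^{m-1}+k^2\bigl(4^{2^{r-1}(m-k)}\bigr)^2=t^m\Bigl(\frac2t+\frac{k^2}{t^k}\Bigr)\le t^m.\qedhere \]
\end{proof}

\begin{proof}[Proof of \cref{prop:linear}]
Take the non-terminals as vertices. The productions $X\to aY$, $X\to Ya$, and $X\to Y$ become a left, a right, and a neutral edge from $X$ to $Y$, respectively, where the first two are labelled $a$. Let $E$ be the set of these edges and $S$ the start symbol. The generated language consists of the words $\lambda(\pi)w\rho(\pi)$, where $X\to w$ is a production with a terminal word $w$ and $\pi\in W(E,S,X)$. By \cref{lem:mix}, it is approximated by the union of the languages $\lambda(\Pi)\,w\,\rho(\Pi)$ over all such productions and all $\Pi\in\cS(E,S,X)$.

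For each atom $A$, the languages $\lambda(A)$ and $\rho(A)$ have NFAs with $O(m)$ states. In the case of $M_{e,f}$, we follow the graph and record whether $\TL$ and $\TR$ have been met. The bound now follows from \cref{lem:count}.
\end{proof}

\section{Context-free Languages}\label{sec:cfl}

We now extend \cref{prop:linear} to arbitrary grammars.

\begin{theorem}\label{thm:nfa}
Given a context-free grammar of size $n$ for $L$ with priorities in $[0,d]$, one can construct NFAs for $L\pd$ and $L\bd$ with $2^{O(2^dn)}$ states, in time $2^{O(2^dn)}$.
\end{theorem}

As in the subword constructions~\cite{Courcelle,BLS}, we process the strongly connected components of the grammar one at a time. A production is \emph{branching} if its right-hand side consists of two non-terminals. For subwords, a component with a branching production has a closure of the form $\Gamma^*$. Here it does not, because the head and the tail of a word still depend on each other.

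\begin{lemma}\label{lem:branch}
Let $H$ be a grammar with $m$ productions, with right-hand sides of length one or two, of which at least one is branching. Suppose that every non-terminal is reachable from every other one and generates a non-empty set of words of priority exactly $r$. Then for each non-terminal, one can construct an NFA with $2^{O(2^rm)}$ states that approximates its language.
\end{lemma}

\subparagraph{Forgetting the stack} We use the regular overapproximation of Mohri and Nederhof~\cite{MN}. Its automaton has states $X^\sIn$ and $X^\sOut$ for each non-terminal $X$, and the following transitions, where $w,x,y$ are terminal words.
\begin{itemize}
\item For $X\to w$, there is the \emph{turn} $X^\sIn\xrightarrow{w}X^\sOut$.
\item For $X\to xYy$, there are the \emph{descent} $X^\sIn\xrightarrow{x}Y^\sIn$ and the \emph{ascent} $Y^\sOut\xrightarrow{y}X^\sOut$.
\item For $X\to YZ$, there are the descent $X^\sIn\xrightarrow{\eps}Y^\sIn$, the \emph{crossing} $Y^\sOut\xrightarrow{\eps}Z^\sIn$, and the ascent $Z^\sOut\xrightarrow{\eps}X^\sOut$.
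\end{itemize}
Let $R_X$ be the language read from $X^\sIn$ to $X^\sOut$. It has an NFA with $O(m)$ states, and traversing a derivation tree shows $L(X)\subseteq R_X$. Every turn reads a word of priority $r$, so all words in $R_X$ have priority $r$.

A \emph{link} of a word is a factor $azb$ with letters $a,b$ and $\pr a=\pr b=r>\pr z$.

\begin{lemma}\label{lem:links}
Let $w$ be read along a path of this automaton, and let $U$ be a non-terminal. Then some word in $L(U)$ contains the links of $w$, in their order, as disjoint factors.
\end{lemma}
\begin{proof}
Consider a minimal subpath that reads a given link. Only its first and its last transition can be turns. Hence it consists of a \emph{rising} part (an optional turn followed by ascents), or of a \emph{falling} part (descents followed by an optional turn), or of a rising part, a crossing, and a falling part. A rising part that ends in $Y^\sOut$ reads a suffix of a word in $L(Y)$. A falling part that starts in $Z^\sIn$ reads a prefix of a word in $L(Z)$. A crossing between them comes from a production $X\to YZ$. In each case, the link is a factor of a word generated by some non-terminal.

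Since $H$ is strongly connected and has a branching production, $U$ derives sentential forms with arbitrarily many non-terminals. Each of these can in turn derive a word containing any prescribed link of $w$.
\end{proof}

\subparagraph{Keeping the outer branches} We use the languages $R_X$ only for subtrees that lie strictly between the two outermost branches.

\begin{proof}[Proof of \cref{lem:branch}]
The grammar $H'$ has three copies $X,X^\triangleleft,X^\triangleright$ of each non-terminal, and new terminals $\tilde X$ of priority $r$. Each non-branching production of $H$ is included once for each copy. Each branching production $X\to YZ$ gives rise to
\[ X\to Y^\triangleleft Z^\triangleright,\qquad X^\triangleleft\to Y^\triangleleft\tilde Z,\qquad X^\triangleright\to\tilde YZ^\triangleright. \]
Fix $X$, and let $L'$ be the language of $X$ in $H'$ after substituting $R_U$ for each $\tilde U$. Then $L(X)\subseteq L'$, where $L(X)$ refers to $H$.

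We claim that $L'\subseteq L(X)\dn$. Let $w\in L'$. If its derivation uses no letter $\tilde U$, then $w\in L(X)$. Otherwise, $X$ derives in $H$ a sentential form $x_0U_1x_1\cdots U_kx_k$ with $k\ge1$ and $w\in x_0R_{U_1}x_1\cdots R_{U_k}x_k$. In particular, $w$ is read along a path of the above automaton. The $\triangleleft$-branch of the derivation ends in a terminal production to the left of all letters $\tilde U$, so $\pr{x_0}=r$. Symmetrically, $\pr{x_k}=r$.

Write $w=z_0a_0z_1a_1\cdots a_jz_{j+1}$, where the $a_i$ are the letters of priority $r$. Then $x_0$ begins with $z_0a_0$, and $x_k$ ends with $a_jz_{j+1}$. Expand $U_1$ according to \cref{lem:links} and the other $U_i$ arbitrarily. This yields a word in $L(X)$ of the form
\[ z_0a_0\cdots(a_0z_1a_1)\cdots(a_1z_2a_2)\cdots\ \cdots(a_{j-1}z_ja_j)\cdots a_jz_{j+1}, \]
in which all letters have priority at most $r$. It belongs to $z_0(a_0\up)z_1\cdots(a_j\up)z_{j+1}\subseteq w\up$, which proves the claim.

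It remains to approximate $L'$. The $\triangleleft$-copy and the $\triangleright$-copy are linear grammars. So is the plain copy, if we regard the decorated non-terminals as terminals of priority $r$. Thus $L'$ arises from a linear language by substituting first linear languages and then the $R_U$. Both substitutions are faithful, since the substituted languages are non-empty and contain only words of priority $r$. \Cref{prop:linear} and two applications of \cref{lem:compose} give the bound.
\end{proof}

\subparagraph{Assembling the components} To meet the hypothesis of \cref{lem:branch}, we record priorities in the non-terminals.

\begin{proof}[Proof of \cref{thm:nfa}]
By \cref{lem:reduction}, it suffices to construct an NFA for $L\dn$, where $L$ is given by a grammar in normal form. For each non-terminal $X$ and each $r\in[0,d]$, we introduce non-terminals $X_r$ and $X_{\le r}$ of \emph{level} $r$. Their productions are
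\begin{align*}
X_r&\to Y_rZ_r\mid Y_rZ_{\le r-1}\mid Y_{\le r-1}Z_r&&\text{for each }X\to YZ,\\
X_r&\to Y_r&&\text{for each }X\to Y,\\
X_r&\to a&&\text{for each }X\to a\text{ with }\pr a=r,\\
X_{\le r}&\to X_r\mid X_{\le r-1}.
\end{align*}
We omit productions that mention the index $-1$, and we delete non-terminals with empty language. Then $X_r$ and $X_{\le r}$ generate the words of $L(X)$ of priority exactly $r$ and at most $r$, respectively. Each level has $O(n)$ productions. Give each new non-terminal the least priority of a word that it generates.

A strongly connected component $C$ of the new grammar is either a singleton $\{X_{\le r}\}$ or consists of non-terminals $X_r$ of one level $r$. Let $H_C$ consist of the $m_C$ productions with left-hand side in $C$, where all symbols outside $C$ count as terminals. These terminals have priority at most $r$. If $H_C$ is linear, \cref{prop:linear} applies. Otherwise $C$ is of the second kind, and every right-hand side contains a symbol $Y_r$ or a letter of priority $r$. Hence $H_C$ generates only words of priority exactly $r$, and \cref{lem:branch} applies. Either way, we get approximating NFAs with $2^{O(2^rm_C)}$ states.

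The language of a member of $C$ arises from its language in $H_C$ by a faithful substitution of languages from lower components. We process the components bottom-up using \cref{lem:compose}. As $H_C$ has at most $2m_C$ terminals, processing $C$ multiplies the largest number of states so far by $2^{O(2^rm_C)}$. In the end, $L$ is approximated by an NFA with
\[ \prod_{r=0}^d2^{O(2^rn)}=2^{O(2^dn)} \]
states. Finally, we add a transition $p\xrightarrow{a}q$ whenever some word in $a\up$ leads from $p$ to $q$ in this NFA. The result accepts $L\dn$. All steps take time polynomial in the stated bound.
\end{proof}

\section{Deterministic Automata}\label{sec:dfa}

Applying the subset construction to \cref{thm:nfa} gives a triply exponential bound. We show that the true bound is an exponential lower.

\begin{theorem}\label{thm:dfa}
Given a context-free grammar of size $n$ for $L$, with any number of priorities, one can construct DFAs for $L\pd$ and $L\bd$ with $2^{2^{O(n)}}$ states, in time $2^{2^{O(n)}}$.
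\end{theorem}

By \cref{lem:reduction}, we consider $L\dn$ for a grammar of size $n$ in normal form with start symbol $S$, where $d$ and $|\Sigma|$ are $O(n)$.

\subparagraph{Branches as walks} Give each non-terminal the least priority of a word that it generates, so that $X\mapsto L(X)$ is a faithful substitution. We define a two-sided graph on the non-terminals. A production $X\to YZ$ yields a left edge from $X$ to $Z$ labelled $Y$, and a right edge from $X$ to $Y$ labelled $Z$. A production $X\to Y$ yields a neutral edge. The resulting edge set $E$ has at most $n$ elements.

For a set $P$ of walks, let $\lft(P)$ and $\rgt(P)$ be the terminal languages derived from $\lambda(P)$ and $\rho(P)$, respectively. Put $\cS_X=\cS(E,S,X)$ and $\cS=\bigcup_X\cS_X$.

\begin{lemma}\label{lem:cut}
Let $a\in\Sigma$.
\begin{enumerate}
\item If $X\to a$ is a production and $\Pi\in\cS_X$, then $\lft(\Pi)\,a\,\rgt(\Pi)\subseteq L\dn$.
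\item We have $uau'\in L\dn$ iff there are a production $X\to a$ and a scheme $\Pi\in\cS_X$ with $u\in\lft(\Pi)\dn$ and $au'\in(a\,\rgt(\Pi))\dn$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each walk $\pi$ from $S$ to $X$, we have $\lft(\pi)\,a\,\rgt(\pi)\subseteq L$. Together with \cref{lem:mix,lem:subst}, this gives the first statement, and hence the ``if'' direction of the second. Conversely, let $uau'\eo v\in L$. Then $v=v_1av_2$ with $u\eo v_1$ and $au'\eo av_2$. In a derivation tree of $v$, the branch to this occurrence of $a$ is a walk from $S$ to some $X$ with $X\to a$. Take a scheme that contains this walk.
\end{proof}

So the quotient $(ua)^{-1}(L\dn)$ is determined by $a$ and the \emph{signature}
\[ \sig(u)=\{\Pi\in\cS\mid u\in\lft(\Pi)\dn\}. \]
Our task is to show that few subsets of $\cS$ are signatures.

\subparagraph{Acting on the chain} Fix $u$ and consider the chain $Q_u$ from \cref{lem:chain}. For $x\in Q_u$ and a set $P$ of walks, let $x\cdot P=\lft(P)^{-1}x\in Q_u$. Then $\Pi\in\sig(u)$ iff $\eps\in(u\up)\cdot\Pi$. This action has three properties.
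\begin{enumerate}
\item[(a)] We have $x\cdot PP'=(x\cdot P)\cdot P'$, and $x\cdot P$ is monotone in $x$ and in $P$.
\item[(b)] If $P\ne\emptyset$, then $x\cdot P=x\cdot\pi$ for some $\pi\in P$. This is because $Q_u$ is a finite chain.
\item[(c)] If $\lambda(\pi)\eo\lambda(\pi')$, then $x\cdot\pi\subseteq x\cdot\pi'$. This follows from \cref{lem:subst}, as $x$ is upward closed.
\end{enumerate}
The key point is that an atom $M_{e,f}$ erases all but one bit of information about the walk that leads up to it.

\begin{lemma}\label{lem:two}
Suppose case~(3) defines $\cS(F,p,q)$ for some $F\subseteq E$, after the deletion of useless edges. Let $M=M_{e,f}$ be one of the atoms introduced there, and let $x\in Q_u$. As $\alpha$ ranges over $W(F,p,\src(e))$, the element $x\cdot\alpha M$ takes at most two values.
\end{lemma}
\begin{proof}
We show that each value $z=x\cdot\alpha M$ is the greatest or the least one. By~(b), we have $z=x\cdot\alpha\mu$ for some $\mu\in M$. Fix a walk $\beta$ in $F$ from $\tgt(f)$ to $p$. Since $Q_u$ is a chain, one of the following two cases occurs.

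Suppose $z\cdot\beta\supseteq x$. For every $\alpha'\in W(F,p,\src(e))$, we have $\mu\beta\alpha'M\subseteq M$, and therefore
\[ z\supseteq x\cdot\alpha\mu\beta\alpha'M=z\cdot\beta\alpha'M\supseteq x\cdot\alpha'M. \]

Suppose $z\cdot\beta\subseteq x$. As $\mu$ meets $\TL$, \cref{lem:pump} gives $\lambda(\mu)\eo\lambda(\mu\beta\alpha'\mu)$ for every such $\alpha'$. By~(c),
\[ z\subseteq x\cdot\alpha\mu\beta\alpha'\mu=z\cdot\beta\alpha'\mu\subseteq x\cdot\alpha'M.\qedhere \]
\end{proof}

\begin{lemma}\label{lem:few}
Let $F\subseteq E$ with $|F|\le m$, and let $x\in Q_u$. As $A_1\cdots A_j$ ranges over the prefixes of schemes in $\cS(F,p,q)$, including the empty prefix, $x\cdot A_1\cdots A_j$ takes at most $N(m)=2\cdot5^m$ values.
\end{lemma}
\begin{proof}
We use induction on $m$, for all $x$ at once. In case~(1), there are at most two values.

In case~(2), let $m_i=|E_i|$, so that $m_1+m_2\le m-1$. The schemes avoiding $e$ contribute at most $N(m-1)$ values, and the prefixes that end before $e$ at most $N(m_1)$. Each of the latter values leads to at most $N(m_2)$ further ones. The total is at most
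\[ N(m-1)+N(m_1)+N(m_1)N(m_2)\le8\cdot5^{m-1}\le N(m). \]

In case~(3), let $k=|T|\ge2$. The schemes avoiding $\TL$ or $\TR$ contribute at most $2N(m-1)$ values. The prefixes that end before the new atom $M_{e,f}$ contribute at most $kN(m-k)$. For each pair $(e,f)$, there are at most two values directly after $M_{e,f}$, by~(b) and \cref{lem:two}. Each of these leads to at most $N(m-k)$ values. The total is at most
\[ N(m)\Bigl(\frac25+\frac{k+2k^2}{5^k}\Bigr)\le N(m).\qedhere \]
\end{proof}

Let $V_u$ be the set of all $(u\up)\cdot A_1\cdots A_j$, where $A_1\cdots A_j$ is a prefix of a scheme in $\cS$. By \cref{lem:few}, we have $|V_u|\le2n\cdot5^n$.

\begin{proof}[Proof of \cref{thm:dfa}]
Each atom that occurs in $\cS$ is specified by a subset of $E$ and at most two vertices or edges. So there are $2^{O(n)}$ atoms. Consider the partial DFA over the alphabet of atoms that has state set $V_u$, initial state $u\up$, and a transition $x\xrightarrow{A}x\cdot A$ whenever $x\cdot A\in V_u$. Its final states are those that contain $\eps$. It accepts a scheme $\Pi\in\cS$ iff $\Pi\in\sig(u)$. Up to isomorphism, there are only $2^{2^{O(n)}}$ partial DFAs with $2^{O(n)}$ states over this alphabet. Since $\cS$ does not depend on $u$, there are at most $2^{2^{O(n)}}$ signatures.

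Call $(\sig(u),a)$ the \emph{key} of the word $ua$. By \cref{lem:cut}, words with the same key yield the same quotient of $L\dn$. We build a DFA whose states are words, starting from the initial state $\eps$. For a state $w$ and a letter $a$, we compute the key of $wa$. If some state has this key, the $a$-transition from $w$ leads there. Otherwise it leads to the new state $wa$. A state is final if it belongs to $L\dn$. By induction, every input yields the same quotient as the state that it reaches, so the DFA accepts $L\dn$.

There are $2^{2^{O(n)}}$ states, and their lengths are bounded by their number. By \cref{lem:count} and $d=O(n)$, there are $2^{2^{O(n)}}$ schemes. Deciding $\Pi\in\sig(w)$ means testing whether the regular language $w\up$ meets the context-free language $\lft(\Pi)$. This takes time polynomial in $|w|$, $n$, and the length of $\Pi$. Deciding $w\in L\dn$ is a test of the same kind, and the time bound follows.
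\end{proof}

\subparagraph{Comparing closures} For subwords, closures are compared by guessing a short separating word~\cite{BLS,Zetzsche16}. The set $V_u$ provides such words for priorities as well.

\begin{lemma}\label{lem:short}
Every $\eo$-minimal word $u$ outside $L\dn$ has length at most $(2n\cdot5^n+1)\,2^{|\Sigma|}$.
\end{lemma}
\begin{proof}
If $x\in Q_u$ contains a suffix $t$ of $u$, then it contains all longer suffixes. Indeed, let $u=u_1yt$ with $y\ne\eps$. The quotient $u_1^{-1}(u\up)$ contains $yt$, but it does not contain $t$, because $u_1t$ is shorter than $u$. As $Q_u$ is a chain, this quotient is included in $x$.

For each $x\in V_u$ that contains a suffix of $u$, let $t(x)$ be the shortest one. If $t(x)\ne\eps$, cut $u$ after the first letter of $t(x)$. This splits $u$ into at most $|V_u|+1$ pieces. We claim that no piece has a factor $aza$ with $a\in\Sigma$ and $\pr z\le\pr a$.

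Let $u=u_1azau_2$ with $\pr z\le\pr a$. By minimality, $u_1au_2\in L\dn$. Let $X\to a$ and $\Pi$ be given by \cref{lem:cut} for this word, and put $x=(u\up)\cdot\Pi\in V_u$. Since $u_1\in\lft(\Pi)\dn$, we have $azau_2\in x$. If also $au_2\in x$, then $u\eo v_1au_2\eo v_1av_2$ for some $v_1\in\lft(\Pi)$ and $v_2\in\rgt(\Pi)$. This would give $u\in L\dn$ by \cref{lem:cut}. Hence $au_2\notin x$, and so $t(x)$ starts within $az$. There is thus a cut inside $aza$, which proves the claim.

In a word without such factors, each letter of highest priority occurs only once. By induction on the number of distinct letters, such a word has length less than $2^{|\Sigma|}$.
\end{proof}

\begin{theorem}\label{thm:inclusion}
Given context-free grammars for $L_1$ and $L_2$, deciding $L_1\pd\subseteq L_2\pd$ is $\coNEXP$-complete. The same holds for equality, and for block downward closures.
\end{theorem}
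\begin{proof}
Let $K_1,K_2$ be the two closures, and write each as $h^{-1}(L'\dn)$ by \cref{lem:reduction}. The relation $\eo$ is realised by a transducer of polynomial size, so we can compute grammars for $K_1$ and $K_2$ in polynomial time. By \cref{lem:pump}, $h$ preserves $\eo$, and hence $K_i=K_i\dn$. A shortest word in $K_1\setminus K_2$ is therefore $\eo$-minimal outside $K_2$. By \cref{lem:short}, it has at most exponential length, so we can guess it and check both memberships in exponential time.

For subword closures of context-free grammars, inclusion and equality are $\coNEXP$-hard~\cite{Zetzsche16}. If all priorities are $0$, then $\bo$ is the subword order. For $\po$, append a fresh letter $\$$ of priority $0$ and note that $(L\$)\pd=(L\bd)\$\cup\{\eps\}$ for $L\ne\emptyset$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both constructions are optimal, even with only one letter per priority.

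\begin{theorem}\label{thm:lower}
There are constants $C,c>0$ such that the following holds for all $d\ge0$ and $n\ge C(d+1)$, over the alphabet $[0,d]$ with $\pr i=i$.
\begin{enumerate}
\item Some grammar of size at most $n$ generates a language $L$ such that all NFAs for $L\pd$ and for $L\bd$ have at least $2^{c2^dn}$ states.
\item If $d\ge1$, some grammar of size at most $n$ generates a language $L$ such that all DFAs for $L\pd$ and for $L\bd$ have at least $2^{2^{cn}}$ states.
\end{enumerate}
\end{theorem}

A grammar of size $n$ mentions at most $n$ priorities, so the condition on $n$ covers the entire range of $d$ up to a constant factor. The second part is essentially due to Bachmeier, Luttenberger and Schlund~\cite{BLS}. For the first, the idea is that embeddings respect the first and the last occurrence of the highest priority. Applied recursively, this pins down exponentially many factors of a word.

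\subparagraph{The language} Let $d\ge2$ and $m\ge1$. We call $0$ and $1$ \emph{low} letters, and the letters in $[2,d-1]$ \emph{separators}. For $s\in[0,d-1]$, let $c_s=0^s1^{d-s}$ be the \emph{code} of $s$. For a separator $s$, let $\sigma_s=c_s\,s\,c_s$. With $D=\{0,1\}^m$, we define
\[ W=c_0\,D\,\Bigl(\bigcup_{s=2}^{d-1}\sigma_sD\Bigr)^{*}c_0,\qquad L=\{w\,d\,w^\rev\mid w\in W\}. \]
The language $L$ is generated by the productions
\begin{align*}
S&\to c_0X_0c_0^\rev,& X_{i-1}&\to0X_i0\mid1X_i1\quad(i\in[1,m]),\\
X_m&\to c_0\,d\,c_0^\rev,& X_m&\to\sigma_sX_0\sigma_s^\rev\quad(s\in[2,d-1]).
\end{align*}
Using shared non-terminals for the words $0^i$ and $1^i$, the grammar has size $O(m+d)$.

Inside $W$, we single out words whose separators follow the Zimin pattern:
\[ Z_1=D,\qquad Z_s=Z_{s-1}\,\sigma_s\,Z_{s-1}\quad(s\in[2,d-1]),\qquad Z=c_0Z_{d-1}c_0. \]
Then $Z\subseteq W$ and $|Z|=2^{2^{d-2}m}$.

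\subparagraph{Rigidity} To treat both orders together, write $u\trianglelefteq v$ if $u=a_1\cdots a_k$ and $v=v_0a_1v_1\cdots a_kv_k$ with $\pr{v_i}\le\pr{a_ia_{i+1}}$ for $0<i<k$. This relation is invariant under reversal. It contains $\po$ by definition, and it contains $\bo$ by \cref{lem:block}.

\begin{lemma}\label{lem:rigid}
For each $w\in W$, there is at most one $z\in Z$ with $z\trianglelefteq w$.
\end{lemma}
\begin{proof}
A \emph{cell} of a word in $W$ is a maximal factor of low letters. Every cell has length $m+2d$. It begins with the code of the preceding separator and ends with the code of the following one, where $c_0$ marks the two ends of the word.

Fix an embedding that witnesses $z\trianglelefteq w$. Between the images of two adjacent low letters, there are only low letters. So each cell of $z$ is mapped into a cell of $w$, and by length, onto that cell. The codes now show that the first and last cells of $z$ are mapped to the first and last cells of $w$. Moreover, suppose two consecutive cells of $z$ are separated by $s$. Then the factor of $w$ between their images begins and ends with $s$, because of the codes. It has priority $s$, by the definition of $\trianglelefteq$. Hence $w$ \emph{expands} $z$, meaning that it arises by replacing each separator $s$ by a word in $s\up$.

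It remains to show, by induction on $s$, that a word $y$ expands at most one word of $Z_s$. For $s=1$, nothing is replaced. If $y$ expands $z_1\sigma_sz_2$ with $z_1,z_2\in Z_{s-1}$, then $y=y_1\,c_s\,g\,c_s\,y_2$, where $y_i$ expands $z_i$ and $g\in s\up$. As $\pr{y_1},\pr{y_2}<s$, the factor $g$ stretches from the first to the last $s$ in $y$. Thus $y$ determines $y_1$ and $y_2$, and by induction also $z_1$ and $z_2$.
\end{proof}

\begin{proof}[Proof of \cref{thm:lower}]
For the first part, let $d\ge2$ and consider an NFA for $L\pd$ or $L\bd$. For each $z\in Z$, fix an accepting run on $z\,d\,z^\rev\in L$ and record its state after $zd$. If $z$ and $z'$ record the same state, then the NFA accepts $z\,d\,z'^{\,\rev}$. Hence $z\,d\,z'^{\,\rev}\trianglelefteq w\,d\,w^\rev$ for some $w\in W$. The letter $d$ occurs only once on each side, so $z\trianglelefteq w$ and $z'\trianglelefteq w$. \Cref{lem:rigid} gives $z=z'$. The NFA therefore has at least $2^{2^{d-2}m}$ states. For large enough $C$, we can choose $m=\Omega(n)$.

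For $d\le1$, take $L=\{0^{2^m}\}$, which has a grammar of size $O(m)$. Its closures are finite and contain a word of length $2^m$, so they need more than $2^m$ states.

For the second part, we use a variant of the language in~\cite{BLS}. The productions
\[ A_0\to0\mid1,\quad A_{i+1}\to A_iA_i,\quad Y_0\to1A_0\cdots A_{m-1}1,\quad Y_{i+1}\to A_iY_i\mid Y_iA_i \]
for $i\in[0,m-1]$ have total size $O(m)$. From $Y_m$, they generate the words $xy$ such that $x,y\in\{0,1\}^{2^m}$ have a $1$ in a common position. Both orders refine the subword order, so the closures contain no further words of length $2^{m+1}$. Hence the $2^{2^m}$ words $x$ yield pairwise distinct quotients.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined the state complexity of priority and block downward closures of context-free grammars. For nondeterministic automata, each priority doubles the exponent. For deterministic automata, and for comparing closures, the worst case with priorities is of the same order as for subwords.

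It would be interesting to know whether schemes extend to multiple context-free and indexed grammars, whose subword closures are studied in~\cite{MCFG,Indexed}. Our results do not address the question, also raised in~\cite{AZ}, of computing priority downward closures for higher-order recursion schemes.

\begin{thebibliography}{99}
\bibitem{MCFG} C.~Aiswarya, P.~Baumann, P.~Saivasan, L.~Sch\"utze, and G.~Zetzsche. Bounded treewidth, multiple context-free grammars, and downward closures. arXiv:2512.01973, 2025.
\bibitem{ASSZ} A.~Anand, S.~Schmitz, L.~Sch\"utze, and G.~Zetzsche. Verifying unboundedness via amalgamation. In \emph{LICS 2024}. arXiv:2405.10296.
\bibitem{AZ} A.~Anand and G.~Zetzsche. Priority downward closures. In \emph{CONCUR 2023}, LIPIcs 279, pages 39:1--39:18. arXiv:2307.07460.
\bibitem{BLS} G.~Bachmeier, M.~Luttenberger, and M.~Schlund. Finite automata for the sub- and superword closure of CFLs: Descriptional and computational complexity. In \emph{LATA 2015}. arXiv:1410.2737.
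\bibitem{Courcelle} B.~Courcelle. On constructing obstruction sets of words. \emph{Bulletin of the EATCS}, 44, 1991.
\bibitem{GHK} H.~Gruber, M.~Holzer, and M.~Kutrib. More on the size of Higman-Haines sets: Effective constructions. \emph{Fundamenta Informaticae}, 91(1), 2009.
\bibitem{HSS} C.~Haase, S.~Schmitz, and Ph.~Schnoebelen. The power of priority channel systems. \emph{Logical Methods in Computer Science}, 10(4), 2014.
\bibitem{Haines} L.~H. Haines. On free monoids partially ordered by embedding. \emph{Journal of Combinatorial Theory}, 6(1), 1969.
\bibitem{KP} M.~Kabil and M.~Pouzet. Injective envelopes of transition systems and Ferrers languages. arXiv:1907.02231, 2019.
\bibitem{Indexed} R.~Mandel, C.~Mascle, and G.~Zetzsche. The complexity of downward closures of indexed languages. In \emph{LICS 2026}. arXiv:2601.19466.
\bibitem{MN} M.~Mohri and M.-J. Nederhof. Regular approximation of context-free grammars through transformation. In \emph{Robustness in Language and Speech Technology}. Kluwer, 2001.
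\bibitem{SS} K.~Sch\"utte and S.~G. Simpson. Ein in der reinen Zahlentheorie unbeweisbarer Satz \"uber endliche Folgen von nat\"urlichen Zahlen. \emph{Archiv f\"ur mathematische Logik und Grundlagenforschung}, 25, 1985.
\bibitem{vanLeeuwen} J.~van Leeuwen. Effective constructions in well-partially-ordered free monoids. \emph{Discrete Mathematics}, 21(3), 1978.
\bibitem{Zetzsche16} G.~Zetzsche. The complexity of downward closure comparisons. In \emph{ICALP 2016}. arXiv:1605.03149.
\end{thebibliography}

\appendix
\section{Missing proofs from \cref{sec:echo}}\label{app:echo}

We first describe the block order without recursion. If $\pr a=0$, let $B_a=\{a\}$. If $\pr a=r\ge1$, let $B_a$ be the set of words in $\Sigma_{\le r}^*$ that contain $a$ and whose first and last letters have priority $r$. For $u=a_1\cdots a_k$, put
\[ B(u)=\Sigma_{=0}^*\,B_{a_1}\,\Sigma_{=0}^*\cdots B_{a_k}\,\Sigma_{=0}^*. \]

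\begin{lemma}\label{lem:block}
We have $u\bo v$ iff $v\in B(u)$.
\end{lemma}
\begin{proof}
We use induction on $p=\pr{uv}$. For $p\le0$, both sides say that $u$ is a subword of $v$. For $p\ge1$, decompose $u$ and $v$ as in the definition of $\bo$. Then
\[ B(u)=B(u_0)\,B_{x_0}\,B(u_1)\cdots B_{x_{k-1}}\,B(u_k). \]
Words in $B(u_i)$ have priority less than $p$, while words in $B_{x_i}$ begin and end with priority $p$. So in a factorisation of $v$ along this product, the factor from $B(u_i)$ is an entire block $v_{\phi(i)}$, with $\phi(0)=0$ and $\phi(k)=l$. The factor between $v_{\phi(i)}$ and $v_{\phi(i+1)}$ lies in $B_{x_i}$ iff $x_i$ occurs among $y_{\phi(i)},\ldots,y_{\phi(i+1)-1}$. By induction, such factorisations correspond exactly to the maps $\phi$ that witness $u\bo v$.
\end{proof}

\begin{proof}[Proof of \cref{lem:reduction}]
For each order, we define a morphism $h$ and a finite substitution $g$ such that $u$ is below $v$ iff $h(u)\eo v'$ for some $v'\in g(v)$. For $\po$, we show this for $u\ne\eps$ and take $L'=g(L)\cup\{\eps\}$. For $\bo$, we take $L'=g(L)$. Replacing each terminal $b$ by a non-terminal for $g(b)$ gives a grammar of size $O(n+d)=O(n)$. Let $u=a_1\cdots a_k$.

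\emph{Priority order.} For $r\in[0,d]$, add a letter $\#_r$ of priority $r$. Set $h(a)=\#_{\pr a}\,a$ and $g(b)=\{\#_rb\mid r\in[0,d]\}$. In the grammar, one shared non-terminal generates all the $\#_r$.

Suppose $v=v_1a_1\cdots v_ka_k$ with $\pr{v_i}\le\pr{a_i}$. Placing $\#_{\pr{a_i}}$ before every letter of $v_ia_i$ turns this factor into a word in $(\#_{\pr{a_i}}\up)\,a_i\subseteq h(a_i)\up$. So $h(u)\eo v'$ for some $v'\in g(v)$. Conversely, erasing the markers from a word in $h(a_i)\up$ leaves a word in $\Sigma_{\le\pr{a_i}}^*a_i$. Hence $h(u)\eo v'\in g(v)$ implies $u\po v$.

\emph{Block order.} For $r\in[1,d]$, add brackets $\langle_r$ and $\rangle_r$ of priority $r$. If $\pr a=r\ge1$, set $h(a)=\langle_r\,a\,\rangle_r$ and $g(a)=\{h(a)\}$. If $\pr a=0$, set $h(a)=a$ and $g(a)=\{a,\eps\}$. Thus $g(v)$ consists of the words $h(v'')$, where $v''$ arises from $v$ by deleting letters of priority $0$.

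If $u\bo v$, then by \cref{lem:block} some such $v''$ lies in $B_{a_1}\cdots B_{a_k}$. We have $h(B_a)\subseteq h(a)\up$ for every letter $a$, so $h(u)\eo h(v'')$.

Conversely, suppose $h(v'')$ splits into factors from $h(a_1)\up,\ldots,h(a_k)\up$. If $\pr{a_i}=0$, the $i$-th factor lies in $\Sigma_{=0}^*a_i\Sigma_{=0}^*$. If $\pr{a_i}=r\ge1$, it has priority $r$, begins with $\langle_r$, contains $a_i$, and ends with $\rangle_r$. It is then the image under $h$ of a factor of $v''$ in $B_{a_i}$. Hence $v''\in B(u)$. Since $B(u)$ is closed under inserting letters of priority $0$, we get $v\in B(u)$, and so $u\bo v$.
\end{proof}

\end{document}
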